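# The Maximum Area Spectral Efficiency of Downlink Networks with Elevated Base Stations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atzeni, Arnau, and Kountouris showed that the maximum area spectral efficiency (ASE) of a Poisson network with Rayleigh fading is proportional to $1/h^2$, where $h$ is the base station (BS) height. We prove that this law holds for all networks, and we determine its optimal constant. We allow arbitrary BS and user locations, arbitrary BS heights of at least $h$, arbitrary transmit powers, and any fading distribution. For every pathloss exponent $\alpha>2$ and every signal-to-interference ratio (SIR) threshold, the largest ASE is attained without fading by a triangular lattice of equal-power BSs, each serving a user directly below it. Under Rayleigh fading, a triangular lattice is optimal for every threshold if and only if $\alpha\le4$. For every fading distribution with finite mean, we also obtain the exact constant in the limit of small thresholds. The proofs reduce the network problem to a linear programming bound for planar energy, which is known to be sharp by the recent proof of universal optimality of the triangular lattice.

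## I. Introduction

Network densification increases throughput by reusing the spectrum over shorter distances. With a pure power-law pathloss, this gain has no limit [2]. Elevated BSs change the conclusion, since a user equipment (UE) can no longer approach its serving BS. Atzeni, Arnau, and Kountouris [1, Thm. 3, Cor. 3] considered a Poisson point process (PPP) of equal-power BSs at height $h$, with Rayleigh fading and closest BS association. For SIR threshold $\theta$, they obtained a maximum ASE over the BS density of

$$
\frac{\log_2(1+\theta)}{e\pi h^2\,\eta(\eta-1)},\qquad \eta={}_2F_1\big(1,-\tfrac2\alpha;1-\tfrac2\alpha;-\theta\big). \tag{1}
$$

Related results appear in [3], and in [4] for multi-slope pathloss. Filo et al. [5] analyze both Poisson and hexagonal layouts. AlAmmouri, Andrews, and Baccelli [6] find the high-density limit of the ASE of Poisson networks for general bounded pathloss and general fading. All these works evaluate a prescribed layout, so they leave open how much can be gained by site planning, power control, and scheduling.

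For arbitrary layouts, bounded pathloss is known to limit spatial reuse in order of magnitude [7], [8]. Lattice layouts are analyzed as benchmarks in [9], [10]. For a given set of links, the optimal numbers of successful transmissions with and without Rayleigh fading are compared in [11], [12], in the latter up to a constant factor. To our knowledge, the exact optimum over all networks has not been determined, with or without fading.

### A. Contributions

We consider the single-slope pathloss model of [1, Sec. V] and remove its assumptions on layout, powers, and fading.

- We determine the maximum ASE over all networks and all fading distributions, for every $\alpha>2$ and $\theta>0$ (Theorem 1).
- For Rayleigh fading, we determine the maximum ASE for $2<\alpha\le4$ and every $\theta$. For each $\alpha>4$, we show that the same formula fails at small thresholds (Theorem 2).
- For any fading distribution with finite mean, including Nakagami-$m$, we determine the maximum ASE as $\theta\to0$ (Theorem 3).

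The exact optima use the sharp Fourier minorants constructed by OpenAI [15] to prove the planar Cohn–Kumar conjecture [13]. That theorem concerns the average of a symmetric pair potential. Coverage is instead a nonlinear function of asymmetric gains, which depend on the powers and on both ends of each link. Our contribution is the passage from the second problem to the first.

Section II presents the system model. Section III derives upper bounds for arbitrary networks, and Section IV identifies the optimal network. Section V treats specific fading distributions. Sections VI and VII give numerical values and conclusions.

## II. System Model

### A. Network Model

A *network* is a finite set of links. Link $i$ consists of a BS at $(x_i,h_i)$ with transmit power $p_i>0$ and a UE at $(y_i,0)$, where $x_i,y_i\in\mathbb R^2$ and $h_i\ge h>0$. No other restriction is imposed. In particular, a UE need not be served by its closest BS, and silent BSs are simply omitted.

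### B. Channel Model

The squared distance from BS $j$ to UE $i$ is $D_{ij}=|y_i-x_j|^2+h_j^2$. The received power is $p_jg_{ij}D_{ij}^{-\alpha/2}$, with $\alpha>2$. The fading gains $g_{ij}$ are i.i.d. with an arbitrary distribution $F$ on $(0,\infty)$. We write $F=\delta_1$ for no fading and $F=\mathrm{Ray}$ for Rayleigh fading, i.e., exponential gains.

The network is chosen without knowledge of the gains $g_{ij}$. Some such assumption is necessary: under Rayleigh fading, any number of BSs could each find a covered UE among sufficiently many candidates. Association by instantaneous SIR is therefore outside our model.

### C. SIR and Area Spectral Efficiency

We neglect noise, which can only reduce coverage. The coverage probability of link $i$ is

$$
P_i=\mathbb P[\mathrm{SIR}_i\ge\theta]=\mathbb P\Big[g_{ii}\ge\sum_{j\ne i}a_{ij}g_{ij}\Big],\qquad a_{ij}=\theta\,\frac{p_j}{p_i}\Big(\frac{D_{ii}}{D_{ij}}\Big)^{\alpha/2}.
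$$

These quantities are invariant under dilations, so we set $h=1$ unless $h$ is displayed. Let $B_R$ be the disk of radius $R$ centered at the origin, and define

$$
\rho_F(\theta)=\limsup_{R\to\infty}\frac1{\pi R^2}\,\sup\sum_iP_i,
$$

where the supremum is over all networks whose UEs lie in $B_R$. The maximum ASE at height $h$ is then

$$
\mathrm{ASE}^\star_F(\theta,h)=\frac{\rho_F(\theta)\log_2(1+\theta)}{h^2}.
$$

This also bounds infinite stationary random networks. Deleting the links whose UEs lie outside $B_R$ only helps the remaining ones, so the mean number of covered UEs per unit area is at most $\rho_F(\theta)/h^2$.

Let $\Lambda_\lambda$ be the triangular lattice of density $\lambda$, and put

$$
\ell(z)=(1+|z|^2)^{-\alpha/2},\qquad \gamma=\int_{\mathbb R^2}\ell=\frac{2\pi}{\alpha-2},\qquad \mathcal E_f(\lambda)=\sum_{z\in\Lambda_\lambda\setminus\{0\}}f(z).
$$

The *network on a lattice* has equal powers, $h_i=1$, and $x_i=y_i$ ranging over the lattice. Logarithms are natural unless a base is shown, and $\hat\varphi(k)=\int\varphi(z)e^{-2\pi ik\cdot z}\,dz$.

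## III. Upper Bounds for Arbitrary Networks

### A. Reduction to Points in the Plane

The powers cancel in the product $a_{ij}a_{ji}$, as is familiar from the Perron–Frobenius theory of power control [17]. The next lemma also removes the heights and the UE offsets. Its use of midpoints recalls Minty's parametrization of monotone sets [18].

**Lemma 1.** *For every network, there are points $z_i\in\mathbb R^2$ with $|z_i-y_i|\le\frac12$ such that*

$$
\sqrt{a_{ij}a_{ji}}\ \ge\ \theta\,\ell(z_i-z_j)\qquad\text{for all } i\ne j.
$$

*Proof:* See Appendix A-A. ∎

Call $\varphi:\mathbb R^2\to\mathbb R$ *admissible* if it is even, continuous, integrable, and positive definite, with $\hat\varphi(0)>0$. Being a positive mixture of Gaussians, $\ell$ is admissible. The following is a weighted form of the standard linear programming estimate [13], [14].

**Lemma 2.** *For admissible $\varphi$, there are numbers $A_R\sim\pi R^2$ such that, for large $R$, all $z_i\in B_{R+1}$, and all $u_i\ge0$,*

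$$
\sum_{i,j}u_iu_j\varphi(z_i-z_j)\ \ge\ \frac{\hat\varphi(0)}{A_R}\Big(\sum_iu_i\Big)^2 .
$$

*Proof:* The form $\langle\mu,\nu\rangle=\iint\varphi(x-y)\,\mu(dx)\,\nu(dy)$ is positive semidefinite. Take $\mu=\sum u_i\delta_{z_i}$, and let $\nu$ be Lebesgue measure on $B=B_{R+1+\sqrt R}$. Then

$$
\langle\mu,\nu\rangle\ge\Big(\hat\varphi(0)-\int_{|z|>\sqrt R}|\varphi|\Big)\sum_iu_i .
$$

By dominated convergence, $\langle\nu,\nu\rangle=\int\varphi(z)\,|B\cap(B+z)|\,dz\sim\pi R^2\hat\varphi(0)$. The Cauchy–Schwarz inequality gives the claim. ∎

### B. Linear Programming Bounds

Under Rayleigh fading, we need to compare two links that may have very different coverage probabilities. This is the purpose of the next inequality.

**Lemma 3.** *Let $a,b,s,s'>0$ with $ab\le1$, and put $w=e^{2-2s}$ and $w'=e^{2-2s'}$. Then*

$$
w\log(1+a)+w'\log(1+b)\ \ge\ 2\,(sw)(s'w')\log\big(1+\sqrt{ab}\big).
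$$

*Proof:* See Appendix A-B. ∎

Put $f_\theta=\log(1+\theta\ell)$.

**Proposition 1.** *Let $\varphi$ be admissible, with $c=\varphi(0)$ and $K=\hat\varphi(0)$.*

*(a) If $\varphi\le\ell$, then $\rho_F(\theta)\le(c+1/\theta)/K$ for every $F$.*

*(b) If $\varphi\le f_\theta$, then $\rho_{\mathrm{Ray}}(\theta)\le e^{c-1}/K$.*

*Proof:* Consider a network with UEs in $B_R$, and take the points $z_i$ of Lemma 1.

*(a)* Suppose first that there is no fading. Let $S$ be the set of covered links and $n=|S|$. Each $i\in S$ satisfies $\sum_{j\in S\setminus\{i\}}a_{ij}\le1$. We sum over $i$ and use $a_{ij}+a_{ji}\ge2\theta\ell(z_i-z_j)$. With Lemma 2, this gives

$$
\frac{Kn^2}{A_R}\le cn+\sum_{i,j\in S,\ i\ne j}\ell(z_i-z_j)\le\Big(c+\frac1\theta\Big)n .
$$

Hence $n\le A_R(c+1/\theta)/K$, whatever the powers are.

For general $F$, let $(g_j)$ be a single i.i.d. sequence with distribution $F$. For each $i$, it has the same law as $(g_{ij})_j$. Thus $P_i$ is the probability that link $i$ is covered in the non-fading network with powers $p_jg_j$. So $\sum_iP_i$ is the expected number of covered links in that network, and the bound just proved holds for every realization.

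*(b)* Here $P_i=e^{-E_i}$, where $E_i=\sum_{j\ne i}\log(1+a_{ij})$. Deleting link $j$ changes the sum of the coverage probabilities by $\sum_{i\ne j}P_ia_{ij}-P_j$. If $a_{ij}a_{ji}\ge1$, then $P_ia_{ij}\ge P_j$ or $P_ja_{ji}\ge P_i$, so one of the two links can be deleted without loss. We may therefore assume that $a_{ij}a_{ji}<1$ for all pairs.

Noting that $c\ge0$, define

$$
s_i=\frac{1+c+E_i}2,\qquad w_i=e^{2-2s_i}=e^{1-c}P_i,\qquad u_i=s_iw_i .
$$

By Lemma 1, $\varphi(z_i-z_j)\le\log(1+\sqrt{a_{ij}a_{ji}})$. Summing Lemma 3 over unordered pairs yields

$$
\sum_{i\ne j}u_iu_j\varphi(z_i-z_j)\le\sum_iw_iE_i .
$$

Also $u_i^2\le w_i$, because $se^{1-s}\le1$. With $U=\sum_iu_i$, Lemma 2 now gives

$$
\frac{KU^2}{A_R}\le\sum_iw_i(c+E_i)=2U-\sum_iw_i .
$$

Therefore $e^{1-c}\sum_iP_i\le2U-KU^2/A_R\le A_R/K$. ∎

**Remark 1.** The products $a_{ij}a_{ji}$ are unchanged when transmitters and receivers exchange roles. Proposition 1 thus applies to the uplink as well.

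## IV. The Optimal Network

To make Proposition 1 sharp, we use the following result, stated here after rescaling.

**Theorem A** (OpenAI [15]; restated in [16, Prop. 4.1]). *For all $t,\lambda>0$, there is a real radial Schwartz function $\varphi$ on $\mathbb R^2$ such that $\varphi(z)\le e^{-t|z|^2}$ everywhere, $\hat\varphi\ge0$, and*

$$
\lambda\hat\varphi(0)-\varphi(0)=\sum_{z\in\Lambda_\lambda\setminus\{0\}}e^{-t|z|^2}.
$$

Its proof is computer-assisted, and a Lean formalization is reported with [15]. We use it as a cited result.

Call $f$ a *Gaussian mixture* if $f(z)=\int_{(0,\infty)}e^{-t|z|^2}\mu(dt)$ for a finite positive measure $\mu\neq0$. Then

$$
f_n(z)=\int_{(0,n]}\exp\big(-2^{-n}\lceil2^nt\rceil\,|z|^2\big)\,\mu(dt) \tag{2}
$$

is a finite positive combination of Gaussians, and $f_n\uparrow f$ pointwise. Take $n$ large enough that $f_n\ne0$. Adding the functions of Theorem A gives, for each $\lambda$, an admissible Schwartz function $\varphi$ with

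$$
\varphi\le f_n,\qquad \lambda\hat\varphi(0)-\varphi(0)=\mathcal E_{f_n}(\lambda). \tag{3}
$$

Every integrable Gaussian mixture also satisfies

$$
\lambda\!\int\! f-f(0)\ \le\ \mathcal E_f(\lambda)\ \le\ \lambda\!\int\! f . \tag{4}
$$

It suffices to check this for a single Gaussian. The left inequality is then Poisson summation, and the right one follows from Theorem A since $\varphi(0)\ge0$.

The function $\mathcal E_\ell$ increases continuously from $0$ to $\infty$. Let $\lambda_\theta$ be the unique solution of $\mathcal E_\ell(\lambda_\theta)=1/\theta$.

**Theorem 1.** *For every $\alpha>2$, every $\theta>0$, and every fading distribution $F$,*

$$
\mathrm{ASE}^\star_F(\theta,h)\ \le\ \frac{\lambda_\theta\log_2(1+\theta)}{h^2}.
$$

*Without fading, equality holds and is attained by the network on $\Lambda_{\lambda_\theta}$. Moreover,*

$$
\frac{\alpha-2}{2\pi}\cdot\frac1\theta\ \le\ \lambda_\theta\ \le\ \frac{\alpha-2}{2\pi}\Big(1+\frac1\theta\Big). \tag{5}
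$$

*Proof:* Approximate $\ell$ by $\ell_n$ as in (2), and take $\varphi$ from (3) with $\lambda=\lambda_\theta$. Put $e_n=\mathcal E_{\ell_n}(\lambda_\theta)$, so that $e_n\uparrow1/\theta$. Since $c=\varphi(0)\ge0$, Proposition 1(a) gives

$$
\rho_F(\theta)\le\lambda_\theta\,\frac{c+1/\theta}{c+e_n}\le\frac{\lambda_\theta}{\theta e_n}\longrightarrow\lambda_\theta .
$$

Conversely, every link of the network on $\Lambda_{\lambda_\theta}$ has $\sum_{j\ne i}a_{ij}=1$, and so is covered when there is no fading. The bounds (5) follow from (4). ∎

**Remark 2.** No moment of $F$ is required. The explicit bound $\rho_F(\theta)\le(1+1/\theta)/\gamma$ does not depend on Theorem A, as it is Proposition 1(a) with $\varphi=\ell$.

The next corollary connects these results with the Poisson model of [1].

**Corollary 1.** *Let the BSs form a PPP of density $\lambda$ at height $h$.*

*(a) If all BSs transmit with equal power, the coverage probability of the typical UE under closest BS association satisfies, for every $F$,*

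$$
\mathrm P_{\mathrm{cov}}\le\frac{\rho_F(\theta)}{\lambda h^2}\le\frac{\lambda_\theta}{\lambda h^2}.
$$

*(b) Suppose that there is no fading, that the UEs form an independent PPP, and that BSs may be muted. As both densities tend to infinity, the ASE of Theorem 1 can be approached arbitrarily closely.*

*Proof:* See Appendix A-C. ∎

Thus, when all BSs transmit, densification leads to outage for every fading distribution. With muting, it can instead approach the optimum over all networks.

## V. The Effect of Fading

### A. Rayleigh Fading

Under Rayleigh fading, each link of the network on $\Lambda_\lambda$ has coverage probability $\exp(-\mathcal E_{f_\theta}(\lambda))$. The best such network therefore achieves

$$
\rho_\triangle(\theta)=\max_{\lambda>0}\ \lambda\prod_{z\in\Lambda_\lambda\setminus\{0\}}\frac1{1+\theta(1+|z|^2)^{-\alpha/2}} .
$$

**Theorem 2.** *For Rayleigh fading, the following hold.*

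*(a) If $2<\alpha\le4$, then for every $\theta>0$,*

$$
\mathrm{ASE}^\star_{\mathrm{Ray}}(\theta,h)=\frac{\rho_\triangle(\theta)\log_2(1+\theta)}{h^2}.
$$

*(b) If $\alpha>4$, then $\rho_{\mathrm{Ray}}(\theta)>\rho_\triangle(\theta)$ for all sufficiently small $\theta$.*

*(c) For all $\alpha>2$ and $\theta>0$,*

$$
\frac1{e\gamma\theta}\ \le\ \rho_\triangle(\theta)\ \le\ \rho_{\mathrm{Ray}}(\theta)\ \le\ \min\Big\{\frac{1+\theta}{e\gamma\log(1+\theta)},\ e\,\rho_\triangle(\theta)\Big\}.
$$

*Proof:* See Appendix B-A. ∎

**Remark 3.** The competitor in (b) is the network on a rectangular lattice. By (c), its relative advantage vanishes as $\theta\to0$. Part (b) shows that the range of $\alpha$ in (a) cannot be enlarged.

### B. General Fading at Small Thresholds

Small thresholds correspond to the ultra-dense regime. There, the fading distribution enters through a single number.

**Theorem 3.** *Let $g\sim F$ have finite mean, and put $\kappa_F=\sup_{t>0}t\,\mathbb P[g\ge t]/\mathbb E[g]$. For every $\alpha>2$,*

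$$
\lim_{\theta\to0}\mathrm{ASE}^\star_F(\theta,h)=\kappa_F\,\frac{\alpha-2}{2\pi h^2\log 2}.
$$

*Proof:* See Appendix B-B. ∎

For Nakagami-$m$ fading, $\kappa_F=1/e$ when $m=1$, $\kappa_F\approx0.42$ when $m=2$, and $\kappa_F\to1$ as $m\to\infty$.

## VI. Numerical Results and Discussion

The table lists $h^2\cdot\mathrm{ASE}$ in bps/Hz for $\alpha=4$ and $\theta=0$ dB. The last two rows are numerical evaluations of the lattice sums above and are not used in any proof.

| Setting | $h^2\cdot\mathrm{ASE}$ | Inter-site distance |
|---|---|---|
| PPP, Rayleigh, closest BS, best density, from (1) | 0.084 | – |
| Best network under Rayleigh fading (Theorem 2) | 0.229 | $\approx1.6h$ |
| Best network over all fading distributions (Theorem 1) | 0.571 | $\approx1.4h$ |

Under Rayleigh fading, site planning, power control, and scheduling together can improve on (1) by a factor of about 2.7 at this threshold, and no more. Without fading, the optimum exceeds $1/(\pi\log2)\approx0.459$, the high-density limit of the Shannon-rate ASE of Poisson networks [6]. That limit is therefore not an upper bound for other layouts.

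## VII. Conclusions

The inverse-square law of [1] holds for every layout, power allocation, and fading distribution, provided that links are selected without knowledge of the instantaneous fading. Its optimal constant is given by the triangular lattice. The same lattice solves the Rayleigh problem at all thresholds exactly when $\alpha\le4$.

We have not determined the exact optimum at a fixed threshold for Rayleigh fading with $\alpha>4$, or for other nondegenerate fading distributions. Rate adaptation and distance-dependent line-of-sight models also remain open.

## Appendix A: Arbitrary Networks

### A. Proof of Lemma 1

The product $a_{ij}a_{ji}=\theta^2\big(D_{ii}D_{jj}/(D_{ij}D_{ji})\big)^{\alpha/2}$ does not involve the powers.

We first reduce to the case $h_j=1$ and $|x_j-y_j|\le1$ for all $j$. Fix $j$ and translate so that $y_j=0$. With $q=1/D_{jj}$ and $b=qx_j$,

$$
\frac{D_{ij}}{D_{jj}}=1-2\,b\cdot y_i+q|y_i|^2 .
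$$

The condition $h_j\ge1$ reads $q^2-q+|b|^2\le0$. Hence this quadratic has real roots, and its larger root $\tilde q$ satisfies $\tilde q\ge\max\{q,\frac12\}$.

Move BS $j$ to height $1$ above $\tilde x_j=b/\tilde q$. Since $1+|\tilde x_j|^2=1/\tilde q\le2$, the new offset is at most $1$. The new ratio is $1-2b\cdot y_i+\tilde q|y_i|^2$, which is at least the old one for every $i$. So no product $a_{ij}a_{ji}$ increases. We make this move for every $j$.

Now put $z_i=(x_i+y_i)/2$ and $v_i=(x_i-y_i)/2$, so that $|v_i|\le\frac12$. With $d=z_i-z_j$ and $v=v_i+v_j$,

$$
D_{ij}D_{ji}=(1+|d-v|^2)(1+|d+v|^2)\le(1+|d|^2+|v|^2)^2\le(1+|d|^2)^2(1+|v|^2)^2 .
$$

Let $\sigma=|v_i|+|v_j|$ and $\tau=|v_i|-|v_j|$. Since $|v|\le\sigma\le1$,

$$
D_{ii}D_{jj}=\big(1+(\sigma+\tau)^2\big)\big(1+(\sigma-\tau)^2\big)=(1+\sigma^2)^2+\tau^2(2-2\sigma^2+\tau^2)\ge(1+|v|^2)^2 .
$$

Thus $D_{ij}D_{ji}\le(1+|d|^2)^2D_{ii}D_{jj}$, which is the claim. ∎

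### B. Proof of Lemma 3

Let $n=\log2/\log(1+\sqrt{ab})\ge1$. The function $t\mapsto\log((1+e^t)^n-1)$ has derivative $n(1-v)/(1-v^n)$, where $v=1/(1+e^t)$. This derivative is nondecreasing in $t$, because $(1-v^n)/(1-v)$ is nondecreasing in $v$. By convexity,

$$
\big((1+a)^n-1\big)\big((1+b)^n-1\big)\ge\big((1+\sqrt{ab})^n-1\big)^2=1 .
$$

Equivalently, $(1+a)^{-n}+(1+b)^{-n}\le1$. Gibbs' inequality then gives

$$
n\big[w\log(1+a)+w'\log(1+b)\big]\ge H:=w\log\Big(1+\frac{w'}w\Big)+w'\log\Big(1+\frac w{w'}\Big).
$$

It remains to prove that $H\ge2\log2\cdot ss'ww'$.

By symmetry, assume that $s'=s+\tau$ with $\tau\ge0$, and put $r=w'/w=e^{-2\tau}$. Then $H=w'J(\tau)$ and $ss'w\le M(\tau)$, where

$$
J(\tau)=2\tau+\Big(1+\frac1r\Big)\log(1+r),\qquad M(\tau)=\max_{s>0}\,s(s+\tau)e^{2-2s}.
$$

We have $J(0)=2\log2$ and $M(0)=1$, so it suffices to show that $J'\ge2\log2\cdot M'$.

The unique maximizer in $M$ solves $1/s+1/(s+\tau)=2$. It can be written as $s=(1+\xi)/2$, where $\xi\in(0,1]$ and $2\tau=1/\xi-\xi$. Consequently,

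$$
M'(\tau)=se^{2-2s}=\tfrac12(1+\xi)e^{1-\xi}.
$$

Since $1/\xi-\xi\ge2\log(1/\xi)$, we have $r\le\xi^2$. As $\log(1+r)/r$ is decreasing,

$$
J'(\tau)=\frac{2\log(1+r)}r\ge\frac{2\log(1+\xi^2)}{\xi^2}.
$$

Hence $J'/M'\ge4Q(\xi)$, where $Q(\xi)=e^{\xi-1}\log(1+\xi^2)/(\xi^2(1+\xi))$. Using $\log(1+x)\ge2x/(2+x)$, we obtain on $(0,1]$

$$
\frac{\xi Q'(\xi)}{Q(\xi)}=\frac{\xi^2}{1+\xi}-2+\frac{2\xi^2}{(1+\xi^2)\log(1+\xi^2)}\le\frac{\xi^2}{1+\xi}-\frac{\xi^2}{1+\xi^2}\le0 .
$$

Therefore $4Q(\xi)\ge4Q(1)=2\log2$. ∎

### C. Proof of Corollary 1

*(a)* Let $r_0<r_1<\cdots$ be the horizontal distances from the typical UE to the BSs. The numbers $t_k=r_k^2-r_0^2$, $k\ge1$, form a PPP of intensity $\pi\lambda$ on $(0,\infty)$, and

$$
\frac{h^2+r_0^2}{h^2+r_0^2+t_k}\ge\frac{h^2}{h^2+t_k}.
$$

By Slivnyak's theorem, $\mathrm P_{\mathrm{cov}}$ is therefore at most the coverage probability $P^0$ of a UE directly below a typical BS. Placing one UE below every BS gives a stationary network, so $\lambda P^0\le\rho_F(\theta)/h^2$.

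*(b)* Let $h=1$, fix a small $\varepsilon>0$, and put $\theta'=(1+2\varepsilon)^{2\alpha}\theta$. For each point $z_i$ of a uniformly shifted copy of $\Lambda_{\lambda_{\theta'}}$, activate one BS and one UE within horizontal distance $\varepsilon$ of $z_i$, if both exist. Mute all other BSs.

Then $D_{ii}\le(1+2\varepsilon)^2$ and $D_{ij}\ge(1+|z_i-z_j|^2)/(1+2\varepsilon)^2$. With equal powers, $a_{ij}\le\theta'\ell(z_i-z_j)$, so all active links are covered. Their density tends to $\lambda_{\theta'}$ as the BS and UE densities grow. Finally, $\lambda_{\theta'}\to\lambda_\theta$ as $\varepsilon\to0$. ∎

## Appendix B: The Effect of Fading

### A. Proof of Theorem 2

*(c)* The lattice networks give $\rho_\triangle\le\rho_{\mathrm{Ray}}$. Since $0<\ell\le1$, concavity gives

$$
\log(1+\theta)\,\ell\le f_\theta\le\theta\ell .
$$

By (4), the maximum defining $\rho_\triangle$ exists and is at least $\max_\lambda\lambda e^{-\theta\gamma\lambda}=1/(e\gamma\theta)$. Evaluating at $\lambda_\theta$ gives $\rho_\triangle\ge\lambda_\theta/e$, so $\rho_{\mathrm{Ray}}\le e\rho_\triangle$ by Theorem 1. The other upper bound is Proposition 1(b) with $\varphi=\log(1+\theta)\,\ell$.

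*(a)* The function

$$
v\mapsto\log(1+\theta v^{-2})=\int_0^\infty e^{-vt}\,\frac{2\big(1-\cos(\sqrt\theta\,t)\big)}t\,dt
$$

is completely monotone. For $\alpha\le4$, the map $u\mapsto(1+u)^{\alpha/4}$ is a Bernstein function, so the composition is completely monotone in $u=|z|^2$ [19, Ch. 3]. As $f_\theta$ is bounded and vanishes at infinity, Bernstein's theorem shows that it is a Gaussian mixture.

Approximate $f_\theta$ by $f_n$ as in (2), and let $\lambda_n$ maximize $G_n(\lambda)=\lambda\exp(-\mathcal E_{f_n}(\lambda))$. Then $\lambda_n\mathcal E_{f_n}'(\lambda_n)=1$. Take $\varphi$ from (3) with $\lambda=\lambda_n$, and put $c=\varphi(0)$ and $K=\hat\varphi(0)$. Poisson summation and $\hat\varphi\ge0$ give

$$
\mathcal E_{f_n}(\lambda)\ge\mathcal E_\varphi(\lambda)\ge\lambda K-c\qquad\text{for all }\lambda>0,
$$

with equality at $\lambda_n$. Hence $K=\mathcal E_{f_n}'(\lambda_n)=1/\lambda_n$ and $c=1-\mathcal E_{f_n}(\lambda_n)$. Proposition 1(b) now yields

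$$
\rho_{\mathrm{Ray}}(\theta)\le e^{c-1}/K=\max_\lambda G_n(\lambda).
$$

The functions $G_n$ decrease to $\lambda\exp(-\mathcal E_{f_\theta}(\lambda))$. By (4), they and their limit extend continuously to $[0,\infty]$ with zero endpoint values. Dini's theorem gives $\max G_n\to\rho_\triangle(\theta)$.

*(b)* Let $\beta=\alpha/2>2$ and $\varepsilon=\theta^{1/\beta}$, and define

$$
\psi(x)=\beta\sum_{n\ge1}\frac{(-1)^{n-1}x^{n\beta}}{\Gamma(n\beta+1)},\qquad x\ge0.
$$

Below, $C$ denotes constants that depend only on $\alpha$. The inequality $(2x)^a\le\Gamma(a+1)e^{2x}$, valid for $a\ge0$, bounds the series of absolute values by $Cx^\beta e^{2x}\le Cx^2e^{3x}$. Termwise integration then gives

$$
\int_0^\infty e^{-ut}\psi(\varepsilon t)\,\frac{dt}t=\log(1+\theta u^{-\beta}),\qquad u>3\varepsilon. \tag{6}
$$

We claim that $\psi(x_0)<0$ for some $x_0>0$. Suppose instead that $\psi\ge0$, and take $\theta=1$ in (6). By Landau's theorem, the abscissa of convergence of the Laplace transform of a nonnegative function, if finite, is a singular point [20, Ch. II]. The right-hand side of (6) is analytic at every $u>0$, so the transform converges for $\operatorname{Re}u>0$. Its exponential equals $1+u^{-\beta}$ throughout that half-plane. But $1+u^{-\beta}$ vanishes at $u=e^{i\pi/\beta}$, which has positive real part. This contradiction proves the claim.

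For $\varepsilon\le1/16$, setting $u=1+|z|^2$ in (6) and taking Fourier transforms gives

$$
\hat f_\theta(k)=\pi\int_0^\infty e^{-t-\pi^2|k|^2/t}\,\psi(\varepsilon t)\,\frac{dt}{t^2}.
$$

Since $(1-3\varepsilon)t+\pi^2|k|^2/t\ge t/4+3\pi|k|/2$, we have

$$
|\hat f_\theta(k)|\le Ce^{-3\pi|k|/2}. \tag{7}
$$

Put $\omega=x_0/\varepsilon$ and $k_0=\omega/\pi$. For $|k|=k_0$, Laplace's method gives, as $\theta\to0$,

$$
\hat f_\theta(k)=\frac\pi\omega\int_0^\infty e^{-\omega(t+1/t)}\psi(x_0t)\,\frac{dt}{t^2}\ \sim\ \pi^{3/2}\psi(x_0)\,\omega^{-3/2}e^{-2\omega}<0. \tag{8}
$$

Let $\lambda_*$ attain $\rho_\triangle(\theta)$. By (c), $\lambda_*\ge\rho_\triangle(\theta)\ge\varepsilon^{-\beta}/(e\gamma)$, so $\lambda_*/k_0^2\to\infty$. Let $\Lambda'$ be the lattice whose dual is $k_0\mathbb Z\times(\lambda_*/k_0)\mathbb Z$. It has density $\lambda_*$.

For small $\theta$, the duals of $\Lambda'$ and $\Lambda_{\lambda_*}$ both have minimum distance at least $1$. Apart from $\pm(k_0,0)$ in the former, all their nonzero vectors have length at least $2k_0$. Poisson summation and (7) give

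$$
\sum_{z\in\Lambda'}f_\theta(z)-\sum_{z\in\Lambda_{\lambda_*}}f_\theta(z)=\lambda_*\Big(2\hat f_\theta(k_0,0)+O(\omega e^{-3\omega})\Big).
$$

By (8), this is negative for small $\theta$. The network on $\Lambda'$ thus has the same density as the best triangular network and a strictly larger coverage probability. ∎

### B. Proof of Theorem 3

Normalize $\mathbb E[g]=1$ and write $\bar F(t)=\mathbb P[g\ge t]$. We must show that $\gamma\theta\rho_F(\theta)\to\kappa_F$. We use the weak law of large numbers for sums $\sum b_jg_j$ with $b_j\ge0$. If $\sum b_j$ stays in a compact subset of $(0,\infty)$ and $\max b_j\to0$, then $\sum b_jg_j/\sum b_j\to1$ in probability, uniformly in the weights. This follows by truncating $g$ and applying Chebyshev's inequality.

*Lower bound.* Fix $t>0$ and take the network on $\Lambda_\lambda$ with $\lambda=t/(\gamma\theta)$. The weights $a_{ij}$ are at most $\theta$, and their sum over $j$ tends to $t$ by (4). Hence $\liminf\gamma\theta\rho_F(\theta)\ge t\,\mathbb P[g>t]$. The supremum of the right-hand side over $t$ is $\kappa_F$.

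*Upper bound.* Fix $0<\delta<1<Y$. Choose $b\in(0,1]$ so small that

$$
\mathbb P\Big[\sum b_jg_j<(1-\delta)\sum b_j\Big]\le\frac\delta Y
$$

whenever $0\le b_j\le b$ and $\sum b_j\in[\delta,Y]$. Let $\theta\le b\delta/(2Y)$. For a network with UEs in $B_R$, put $b_{ij}=\min\{a_{ij},b\}$ and $v_i=\sum_{j\ne i}b_{ij}$.

If $u_i,u_j>0$ and $u_i/u_j\in[\delta/Y,Y/\delta]$, then

$$
u_i^2b_{ij}+u_j^2b_{ji}\ge2\theta u_iu_j\,\ell(z_i-z_j).
$$

When neither term is truncated, this follows from Lemma 1. Otherwise, the left-hand side is at least $b\,u_iu_j\delta/Y\ge2\theta u_iu_j$.

Let $L=A_R/(\gamma\theta)$. For any set $S$ of links with such weights, Lemma 2 with $\varphi=\ell$ gives

$$
\Big(\sum_{i\in S}u_i\Big)^2\le L\sum_{i\in S}u_i^2(v_i+\theta).
$$

Taking first $u_i=1$ and then $u_i=1/v_i$, we obtain

$$
\#\{i:v_i\le v\}\le L(v+\theta)\quad(v>0),\qquad\sum_{i:\ \delta\le v_i\le Y}\frac1{v_i}\le L\Big(1+\frac\theta\delta\Big). \tag{9}
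$$

We now bound $\sum P_i$ over three classes of links.

1. The links with $v_i<\delta$ number at most $2\delta L$.

2. If $\delta\le v_i\le Y$, then
$$
P_i\le\bar F\big((1-\delta)v_i\big)+\frac\delta Y\le\frac{\kappa_F}{(1-\delta)v_i}+\frac\delta Y .
$$
By (9), these links contribute at most $L\big[\kappa_F(1+\theta/\delta)/(1-\delta)+2\delta\big]$.

3. For the links with $v_i>Y$, put $c_1=(1-\mathbb E[e^{-g}])/2>0$. By convexity, $\mathbb E[e^{-xg}]\le e^{-2c_1x}$ for $0\le x\le1$. The Chernoff bound gives $\mathbb P[\sum_jb_{ij}g_{ij}\le c_1v_i]\le e^{-c_1v_i}$. Thus $P_i\le\Psi(v_i)$, where $\Psi(v)=\bar F(c_1v)+e^{-c_1v}$ is decreasing and integrable. Applying (9) on the intervals $(2^kY,2^{k+1}Y]$, these links contribute at most
$$
3L\sum_{k\ge0}2^kY\,\Psi(2^kY)\le6L\int_{Y/2}^\infty\Psi .
$$

Letting $R\to\infty$ and then $\theta\to0$ yields

$$
\limsup_{\theta\to0}\gamma\theta\rho_F(\theta)\le\frac{\kappa_F}{1-\delta}+4\delta+6\int_{Y/2}^\infty\Psi .
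$$

The result follows on letting $\delta\to0$ and $Y\to\infty$. ∎
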